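\documentclass[12pt,leqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\radon}{\mathcal{R}}
\newcommand{\ylat}{\mathsf{Y}}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Symplectic second moments by self-duality]{Second Moments of Symplectic \\ Siegel Transforms by Self-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two formulas of Holm and Kim for the second moment of the Siegel transform over $\Sp(2n,\Z)\backslash\Sp(2n,\R)$. Invariance determines the second moment up to a sequence of weights, and one application of Poisson summation computes them all.
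\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This note concerns the analogue of Rogers' second moment formula \cite{Rog55} for the space $\ylat_{2n}=\Sp(2n,\Z)\backslash\Sp(2n,\R)$ of symplectic lattices. Since $\Sp(2n,\R)$ preserves a bilinear form, the independent pairs of lattice vectors are spread over infinitely many of its orbits. The problem is to find the weight of each orbit.

Athreya--Konstantoulas \cite{AK16} approached this problem by classifying the $\Sp(2n,\Z)$-orbits of pairs and computing the indices of their stabilizers. Kelmer--Yu \cite{KY21} unfolded over the stabilizer of a vector and used the spectral theory of Eisenstein series. Recently Holm--Kim \cite{HK26} obtained two fully explicit formulas by computing the limit of a sequence of Hecke averages. Their proof involves coset representatives, a case analysis of ranks modulo a prime $p$, and lattice-point counting in hyperplanes.

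The simplest earlier proof that we know of is the streamlined Hecke argument of Conrad--Holm \cite[Section 1.2]{CH26}, for continuous test functions satisfying a decay condition. It replaces the coset representatives by random Lagrangian subspaces of $\mathbb F_p^{2n}$. One still has to sort pairs by their rank modulo $p$, bound several error terms, count the pairs that are collinear modulo $p$ but not over $\R$, and identify the limit with the mean.

\subsection{This work}

We show that the weights are forced by the self-duality of symplectic lattices. This gives a proof of the following two theorems with no Hecke operators, no unfolding, and no study of stabilizers or $\Sp(2n,\Z)$-orbits.

Let $\mu$ be the invariant probability measure on $\ylat_{2n}$, let $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$, and put $\widehat\phi(\xi)=\int\phi(x)e^{-2\pi i x\cdot\xi}\,dx$. For $t\in\R$ and a row vector $v\neq0$, give the hyperplane
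\[
L(t,v)=\{w\in\R^{2n}: vJ\cdot w=t\}
\]
its Euclidean measure.

\begin{theorem}[{\cite[Theorem 1.4]{HK26}}]\label{thm:main}
For $n\geq2$ and every Borel function $f:(\R^{2n})^2\to[0,\infty]$,
\begin{align*}
\int_{\ylat_{2n}}\sum_{z_1,z_2\in\Z^{2n}\setminus\{0\}}f(z_1g,z_2g)\,d\mu(g)
={}&\frac1{\zeta(2n)}\sum_{\substack{j\geq1\\k\in\Z}}\int_{\R^{2n}}\int_{L(k,v)}f(jv,w)\,dw\,\frac{dv}{\|v\|}\\
&+\frac1{\zeta(2n)}\sum_{\substack{j\geq1\\k\neq0}}\int_{\R^{2n}}f(jv,kv)\,dv.
\end{align*}
\end{theorem}

This is an equality of positive measures. It therefore holds for every real or complex Borel function whose integral against either measure is defined.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{HK26}}]\label{thm:fourier}
For $n\geq2$ and $f_1,f_2\in L^1(\R^{2n})\cap L^2(\R^{2n})$,
\begin{align*}
&\int_{\ylat_{2n}}\sum_{z_1,z_2\in\Z^{2n}\setminus\{0\}}f_1(z_1g)f_2(z_2g)\,d\mu(g)\\
&\qquad=\widehat f_1(0)\widehat f_2(0)+\frac1{\zeta(2n)}\sum_{\substack{j\geq1\\k\neq0}}\int_{\R^{2n}}f_1(jv)\Bigl(f_2(kv)+\widehat f_2(kvJ)\Bigr)\,dv,
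\end{align*}
and both sides converge absolutely.
\end{theorem}

The space $L^1\cap L^2$ contains all three classes of test functions allowed in \cite[Theorem 1.5]{HK26}.

The idea of the proof is as follows. Take a smooth bump function $f(v,w)$ supported on independent pairs. By self-duality, its lattice sum is unchanged by a symplectic Fourier transform in $w$. Since $f(v,\cdot)$ vanishes on the line $\R v$, the transform integrates to zero over every hyperplane $L(k,v)$. So the unknown weights drop out, and only the dependent pairs remain. Their contribution is given by the first moment.

Apart from elementary Fourier analysis, we use three classical facts, all stated in Section \ref{sec:basics}: Witt's theorem, the uniqueness of the invariant measure on an orbit, and the covering of $\ylat_{2n}$ by a Siegel set. The last is the usual reason why $\mu$ is finite, and we need it only for convergence.

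\begin{remark}
The use of Poisson summation to find the constant in Siegel's mean value theorem \cite{Sie45} is due to Weil \cite{Wei46}, and Section \ref{subsect:first} repeats his argument. Invariant tempered measures and partial Fourier transforms are also the tools of his proof of the Siegel--Weil formula \cite{Wei65}. Theorem \ref{thm:fourier} has the shape of that formula for the pair $(\Sp(2n),\mathrm O(2,2))$. Our proof is an elementary argument in the same spirit, and uses no result from \cite{Wei65}.
\end{remark}

\begin{remark}
Our setup is closest to that of Str\"ombergsson--S\"odergren \cite{SS22}, who average sums over a lattice and its dual on $\SL(n,\R)/\SL(n,\Z)$. They too make the first variable primitive, split according to the value of the pairing, and use the uniqueness of invariant measures. They also outline a second proof of their formula by Poisson summation. The partial symplectic Fourier transform is used in \cite{CH26}, and the passage from Theorem \ref{thm:main} to Theorem \ref{thm:fourier} by the Fourier slice theorem comes from \cite{HK26}. The contribution of this note is the determination of the weights in Section \ref{subsect:weights}.
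\end{remark}

\section{Basics}\label{sec:basics}

\subsection{The symplectic group}\label{subsect:group}

Fix $n\geq2$, and write $V=\R^{2n}$, $G=\Sp(2n,\R)$ and $\Gamma=\Sp(2n,\Z)$. The group $G$ acts on $V$ from the right, preserving Lebesgue measure and the form $\omega(v,w)=vJ\cdot w$. We identify $\Gamma g\in\ylat_{2n}$ with the lattice $\Lambda=\Z^{2n}g$, on which $\omega$ takes integer values. We write $\Lambda_\pr$ for the set of its primitive vectors, $\phi(\Lambda)$ for $\sum_{v\in\Lambda}\phi(v)$, and $\E$ for the integral over $\Lambda$ with respect to $\mu$.

By Witt's theorem, $G$ is transitive on $V\setminus\{0\}$ and on each of the locally closed sets
\[
O_k=\{(v,w)\in V^2: v,w\text{ are linearly independent},\ \omega(v,w)=k\},\qquad k\in\Z.
\]
On a homogeneous space of $G$, any two nonzero invariant Radon measures are proportional \cite[Section 2.6]{Fol16}.

\subsection{Siegel sets}

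We use the Iwasawa decomposition $G=NAK$. Here $K=G\cap\mathrm O(2n)$, the group $N$ consists of the matrices $\left(\begin{smallmatrix}U&*\\0&U^{-\intercal}\end{smallmatrix}\right)\in G$ with $U$ upper triangular unipotent, and $A$ consists of the matrices
\[
a=\diag(a_1,\ldots,a_n,a_1^{-1},\ldots,a_n^{-1}),\qquad a_i=t_it_{i+1}\cdots t_n,\qquad t_1,\ldots,t_n>0.
\]
In the coordinates $g=ua\kappa$, Haar measure is $\prod_i a_i^{-2(n+1-i)}\,du\,da\,d\kappa$, with $da=\prod_i dt_i/t_i$.

Put $A_c=\{a\in A: t_1,\ldots,t_n\geq c\}$. By reduction theory, there are $c>0$ and a compact set $\Omega\subseteq N$ with $G=\Gamma\Omega A_cK$, and the elements $a^{-1}ua$ with $a\in A_c$, $u\in\Omega$ stay in a compact subset of $N$. See \cite{Sie43,Bor19}, or \cite[Section 3 and Appendix A]{Hol23}, where $g$ is replaced by $g^{-1}$.

The following lemma is known (cf.\ \cite[Theorem 1.2]{Hol23}), and we include its short proof.

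\begin{lemma}\label{lemma:finite}
Let $\rho(v)=(1+\|v\|^2)^{-2n}$. Then $\E\bigl[\rho(\Lambda)^2\bigr]<\infty$.
\end{lemma}

\begin{proof}
Let $g=ua\kappa\in\Omega A_cK$. Since $a^{-1}g$ lies in a fixed compact subset of $G$, we have $\rho(zg)\ll\rho(za)$ for all $z\in V$. Also $\rho(v)\leq\prod_{i=1}^{2n}(1+v_i^2)^{-1}$, and $\sum_{m\in\Z}(1+s^2m^2)^{-1}\leq1+\pi/s$ for $s>0$. As the $a_i$ are bounded below on $A_c$, we get
\[
\rho(\Z^{2n}g)\ll\prod_{i=1}^n(1+\pi/a_i)(1+\pi a_i)\ll a_1\cdots a_n.
\]
Hence, using $n\geq2$,
\[
\E\bigl[\rho(\Lambda)^2\bigr]\ll\int_{A_c}\prod_{i=1}^na_i^{-2(n-i)}\,da\ll\int_{A_c}a_1^{-2}\,da=\Bigl(\int_c^\infty t^{-3}\,dt\Bigr)^n<\infty.\qedhere
\]
\end{proof}

\subsection{Fourier and Radon transforms}

Let $\phi$ be a Schwartz function on $V$. Its symplectic Fourier transform is
\[
\phi^*(w)=\widehat\phi(wJ)=\int_V\phi(x)e^{-2\pi i\omega(w,x)}\,dx.
\]
Fourier inversion and the antisymmetry of $\omega$ give $\phi^{**}=\phi$. The lattice $\Lambda=\Z^{2n}g$ has covolume $1$, and its dual is $\Z^{2n}Jg^{-\intercal}=\Z^{2n}gJ=\Lambda J$. So Poisson summation reads
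\begin{equation}\label{eq:selfdual}
\phi(\Lambda)=\phi^*(\Lambda)\qquad\text{for every }\Lambda\in\ylat_{2n}.
\end{equation}

For $v\neq0$, the Radon transform
\[
\radon_v\phi(t)=\frac1{\|v\|}\int_{L(t,v)}\phi(w)\,dw
\]
is a Schwartz function of $t\in\R$.

\begin{lemma}\label{lemma:slice}
Let $\phi$ be a Schwartz function on $V$, and let $v\neq0$.
\begin{enumerate}[(a)]
\item We have $\sum_{k\in\Z}\radon_v\phi(k)=\sum_{k\in\Z}\phi^*(kv)$.
\item If $\phi$ vanishes on $\R v$, then $\radon_v(\phi^*)$ vanishes identically.
\item If $g\in G$ and $\phi_g(w)=\phi(wg)$, then $\radon_v\phi_g=\radon_{vg}\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplane $L(t,v)$ lies at signed distance $t/\|v\|$ from the origin. So Fubini's theorem gives the Fourier slice identity
\[
\int_\R\radon_v\phi(t)e^{-2\pi ist}\,dt=\int_V\phi(w)e^{-2\pi is\omega(v,w)}\,dw=\phi^*(sv).
\]
Part (a) is now Poisson summation on $\Z$. In (b), the Fourier transform of $\radon_v(\phi^*)$ is $s\mapsto\phi^{**}(sv)=\phi(sv)=0$. In (c), both sides have Fourier transform $s\mapsto\phi^*(svg)$, because $g$ preserves $\omega$ and Lebesgue measure.
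\end{proof}

\section{Contribution from dependent pairs}

\subsection{A reduction}

Define positive Borel measures $M$, $\delta_k$ and $\lambda_k$ on $V^2$, for $k\in\Z$, by
\begin{gather*}
M(f)=\E\sum_{v\in\Lambda_\pr}\sum_{w\in\Lambda}f(v,w),\\
\delta_k(f)=\int_Vf(v,kv)\,dv,\qquad
\lambda_k(f)=\int_V\int_{L(k,v)}f(v,w)\,dw\,\frac{dv}{\|v\|}.
\end{gather*}
We will prove that
\begin{equation}\label{eq:goal}
M=\frac1{\zeta(2n)}\sum_{k\in\Z}(\delta_k+\lambda_k).
\end{equation}
This implies Theorem \ref{thm:main}. Indeed, each nonzero vector of $\Lambda$ is uniquely of the form $jv$ with $j\geq1$ and $v\in\Lambda_\pr$. So we may apply \eqref{eq:goal} to $f(jv,w)\mathbf 1_{w\neq0}$ and sum over $j$. The indicator removes $\delta_0$ and affects no other term on the right.

The measure $M$ is $G$-invariant because $\mu$ is. By Lemma \ref{lemma:finite}, the function $\rho(v)\rho(w)$ is $M$-integrable. Hence $M$ is a Radon measure, and every Schwartz function on $V^2$ is $M$-integrable.

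\subsection{The first moment}\label{subsect:first}

We need the known formula (cf.\ \cite{BS94,MS10})
\begin{equation}\label{eq:first}
\E\sum_{v\in\Lambda_\pr}\phi(v)=\frac1{\zeta(2n)}\int_V\phi(v)\,dv\qquad(\phi\geq0\text{ Borel}),
\end{equation}
which is proved as follows. By Lemma \ref{lemma:finite}, the left-hand side is an invariant Radon measure on $V\setminus\{0\}$, so it equals $\alpha\int\phi$ for some constant $\alpha$. Summing over the positive multiples of primitive vectors, we obtain
\[
\E\,\phi(\Lambda)=\phi(0)+\alpha\zeta(2n)\phi^*(0)
\]
for Schwartz $\phi$. By \eqref{eq:selfdual}, this also equals $\phi^*(0)+\alpha\zeta(2n)\phi(0)$. Any $\phi$ with $\phi(0)\neq\phi^*(0)$ now gives $\alpha\zeta(2n)=1$.

\subsection{Conclusion}

If $v\in\Lambda_\pr$, then $\Lambda\cap\R v=\Z v$. Applying \eqref{eq:first} to $\phi(v)=\sum_{k\in\Z}f(v,kv)$ shows that the restriction of $M$ to the linearly dependent pairs is $\zeta(2n)^{-1}\sum_{k\in\Z}\delta_k$.

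\section{Contribution from independent pairs}

\subsection{By invariance}

Every independent pair of vectors in $\Lambda$ lies in exactly one of the orbits $O_k$. The measure $\lambda_k$ is nonzero, and it is finite on compact sets because $1/\|v\|$ is locally integrable. It is concentrated on $O_k$, since the line $\R v$ meets $L(k,v)$ in a null set. It is $G$-invariant by Lemma \ref{lemma:slice}(c) and the invariance of $dv$.

By the uniqueness recalled in Section \ref{subsect:group}, the restriction of $M$ to $O_k$ is therefore $b_k\lambda_k$ for some weight $0\leq b_k<\infty$. Thus
\begin{equation}\label{eq:weights}
M=\frac1{\zeta(2n)}\sum_{\ell\in\Z}\delta_\ell+\sum_{\ell\in\Z}b_\ell\lambda_\ell.
\end{equation}

\subsection{By self-duality}\label{subsect:weights}

Fix $k\in\Z$. Choose a nonnegative $f\in C_c^\infty(V^2)$ with $\lambda_k(f)>0$, supported in the open neighborhood
\[
\{(v,w): v,w\text{ are linearly independent},\ |\omega(v,w)-k|<1\}
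\]
of $O_k$. Then \eqref{eq:weights} gives $M(f)=b_k\lambda_k(f)$.

Let $f^*$ be the symplectic Fourier transform of $f$ in the second variable. It is a Schwartz function on $V^2$, so \eqref{eq:weights} applies to it with absolute convergence. For each $v\neq0$, the function $f(v,\cdot)$ vanishes on $\R v$. Parts (b) and (a) of Lemma \ref{lemma:slice}, integrated over $v$, give respectively
\[
\lambda_\ell(f^*)=0\quad\text{for all }\ell,\qquad\qquad
\sum_{\ell\in\Z}\delta_\ell(f^*)=\sum_{\ell\in\Z}\lambda_\ell(f)=\lambda_k(f).
\]
Finally, $M(f)=M(f^*)$, by \eqref{eq:selfdual} applied to the sum over $w$. Altogether,
\[
b_k\lambda_k(f)=M(f)=M(f^*)=\frac{\lambda_k(f)}{\zeta(2n)}.
\]
Hence $b_k=1/\zeta(2n)$ for every $k$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:fourier} from Theorem \ref{thm:main}}

Suppose first that $f_1$ and $f_2$ are Schwartz functions. By Lemma \ref{lemma:finite}, Theorem \ref{thm:main} applies to $f_1(v)f_2(w)$ with absolute convergence. By Lemma \ref{lemma:slice}(a), the first term on its right-hand side equals
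\[
\frac1{\zeta(2n)}\sum_{j\geq1}\int_Vf_1(jv)\sum_{k\in\Z}\widehat f_2(kvJ)\,dv.
\]
The terms with $k=0$ add up to $\widehat f_1(0)\widehat f_2(0)$. For $k\neq0$ and $h\in\{f_2,f_2^*\}$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:CS}
\int_V|f_1(jv)h(kv)|\,dv\leq|jk|^{-n}\|f_1\|_2\|f_2\|_2.
\end{equation}
This bound is summable over $j$ and $k$ since $n\geq2$. We may therefore move the sum over $k$ outside the integral, which proves Theorem \ref{thm:fourier} for Schwartz functions.

Now give $L^1\cap L^2$ the norm $\|\phi\|_1+\|\phi\|_2$, for which the Schwartz functions are dense. The bound \eqref{eq:CS} holds for all $f_1,f_2\in L^2$. So the right-hand side of Theorem \ref{thm:fourier} converges absolutely and is a bounded bilinear form on $L^1\cap L^2$. The left-hand side is $\E[Sf_1\cdot Sf_2]$, where $S\phi(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}\phi(v)$. Taking $f_1=\phi$ and $f_2=\overline\phi$, we get
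\begin{equation}\label{eq:L2}
\|S\phi\|_{L^2(\mu)}\ll\|\phi\|_1+\|\phi\|_2\qquad(\phi\text{ Schwartz}).
\end{equation}
Moreover, \eqref{eq:first} gives $\E\,S|\phi|=\|\phi\|_1$ for all Borel $\phi$. In particular, changing $\phi$ on a Lebesgue null set changes $S\phi$ only on a $\mu$-null set, and $S$ is a bounded map $L^1(V)\to L^1(\mu)$.

Given $f_1,f_2\in L^1\cap L^2$, choose Schwartz functions $f_{i,m}\to f_i$ in $L^1\cap L^2$. The sequence $Sf_{i,m}$ is Cauchy in $L^2(\mu)$ by \eqref{eq:L2}, and it tends to $Sf_i$ in $L^1(\mu)$. So it tends to $Sf_i$ in $L^2(\mu)$, and both sides of the formula pass to the limit. The same argument for $|f_1|$ and $|f_2|$ shows that the left-hand side converges absolutely. \qed

\end{document}
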